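# A one-page proof of the oracle inequality for penalized classification trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gey and Mary-Huard proved a fast-rate oracle inequality for penalized empirical risk minimization over all classification trees, with a penalty logarithmic in the number of variables. Their proof uses Talagrand's inequality and Koltchinskii's localization theory. We prove the theorem in full from Markov's inequality and the bound $e^a\le 1+a+a^2$ for $|a|\le1$. The proof needs no symmetrization, Vapnik–Chervonenkis theory or localization. It gives explicit constants that do not depend on the margin exponent.

## 1. The theorem

Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be independent and identically distributed, with $Y\in\{0,1\}$ and $X=(X^1,\dots,X^p)$. We assume $np\ge2$; the original paper [8] assumes $p\ge2$. The coordinates may be dependent and may have atoms.

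Each $X^j$ takes values in a totally ordered measurable space, such as $\mathbb R$. By this we mean that the order relation is a measurable subset of the product space. Section 4 explains why some such convention is needed.

A *tree* $f$ is a finite binary tree with a test "$z^j>s$" at each internal node and a label $0$ or $1$ at each leaf. Its shape, variables and thresholds are arbitrary. It assigns to a point $z$ the label $f(z)$ of the leaf that $z$ reaches. Let $|f|$ be its number of leaves.

Write $P$ for expectation over $(X,Y)$ and $P_n$ for the sample average. Put $\eta(z)=\Pr(Y=1\mid X=z)$ and $f^*=\mathbf 1\{\eta\ge1/2\}$, and define

$$g_f(z,y)=\mathbf 1\{f(z)\ne y\}-\mathbf 1\{f^*(z)\ne y\},\qquad \ell(f)=Pg_f,\qquad \ell_n(f)=P_ng_f .$$

Thus $\ell(f)$ is the excess risk, and $\ell_n(f)$ is the training error minus a term that does not depend on $f$.

The margin assumption of Mammen and Tsybakov [11] is

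$$\Pr\big(|2\eta(X)-1|\le t\big)\le C_0t^{\rho}\quad\text{for all }t>0. \tag{1}$$

We allow any $\rho\ge0$ and set $\gamma=(1+\rho)/(2+\rho)\in[\tfrac12,1)$. Assumption MA(1) of [8] is the case $\rho=1/(\kappa-1)$ with $\kappa>1$, which gives $\gamma=\kappa/(2\kappa-1)$.

**Theorem.** *Assume (1). Let $0<\varepsilon<1$ and $K=(C_0+2)\varepsilon^{1-2\gamma}$. Fix a penalty satisfying*

$$\operatorname{pen}(k)\ge K\Big(\frac{3k\log(2np)}{n}\Big)^{\gamma}\quad\text{for all }k\ge1 .$$

*Let $\tilde f$ be any minimizer of $\ell_n(f)+\operatorname{pen}(|f|)$ over all trees, and put*

$$A=\inf_f\big\{(1+\varepsilon)\ell(f)+2\operatorname{pen}(|f|)\big\},$$

*where the infimum is also over all trees. For every $x>0$, with probability at least $1-e^{-x}$,*

$$(1-\varepsilon)\,\ell(\tilde f)\le A+2K(x/n)^\gamma .$$

*Moreover, for any measurable choice of minimizer, $(1-\varepsilon)\,\mathbb E\,\ell(\tilde f)\le A+2Kn^{-\gamma}$.*

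**This contains the main theorem of [8], its Proposition 2.** The penalty there is

$$\operatorname{pen}(k)=C'\Big(\frac{k\log(2n)}n\Big)^\gamma+C''\Big(\frac{k\log p}n\Big)^\gamma , \tag{2}$$

with unspecified constants depending on $C_0$ and $\kappa$. The estimator there minimizes the training error for each shape and list of variables, and then minimizes the penalized error over shapes and lists. It is therefore a minimizer over all trees.

Take $\varepsilon=1/2$, so that $K\le2(C_0+2)$. Since $(a+b)^\gamma\le a^\gamma+b^\gamma$, the penalty (2) is admissible whenever $C',C''\ge6(C_0+2)$. With probability at least $1-e^{-x}$, we obtain

$$\ell(\tilde f)\le4\inf_f\big\{\ell(f)+\operatorname{pen}(|f|)\big\}+8(C_0+2)(x/n)^\gamma .$$

The right side with $x=1$ also bounds $\mathbb E\,\ell(\tilde f)$. These are the two conclusions of Proposition 2, with $C_1'=4$, $C_2'=8(C_0+2)$, $C_2''=24(C_0+2)$ and $\Sigma=1/3$ in its notation. Its additional remainder $x/n$ is not needed.

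## 2. Previous proofs, and what is new

For a countable family of classifiers, oracle inequalities of this kind follow from a scalar exponential bound and a union bound weighted by code length. This method goes back at least to Barron [1]. Dyadic trees, studied by Scott and Nowak [14] and by Blanchard, Schäfer, Rozenholc and Müller [4], form such a family. The difficulty in the theorem above is that the thresholds range over a continuum and are fitted to the data. I know of three earlier ways to handle this.

1. **The original proof [8].** It combines an entropy bound, a maximal inequality and Talagrand's inequality. It inserts these into Koltchinskii's localization theorem [10, Theorem 2] and solves a fixed-point equation. A further comparison result [10, Lemma 4] handles model selection.

2. **The proof of Xu, Ghosh and Tan [19, Theorem 3.8].** They prove closely related inequalities on $[0,1]^p$ using empirically localized Rademacher complexities. The leading factor $(1+\varepsilon)/(1-\varepsilon)$ and the dependence $\varepsilon^{1-2\gamma}$ already appear in their result.

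3. **The general VC route.** One bounds the growth function of trees and quotes a variance-sensitive uniform inequality for VC classes; see [5], [12] and [9, Lemma 2]. The work then lies in the quoted inequality. Its standard proofs require symmetrization, followed by localization or a relative-deviation argument. The direct Chernoff analysis of Mehta and Williamson [13] also uses a localization theorem to pass from finite classes to VC-type classes.

**The contribution here is a proof that removes the empirical-process step.** Record each threshold only by its quantile bin under the true marginal law. All trees with the same record and $k$ leaves agree outside a *single deterministic set* of probability at most $k/n$. If we assign the worst possible loss on that set, one random variable dominates all these trees, and the argument for countable families applies.

Written out in full, the VC route also needs a count of trees, an exponential bound, a union bound and a margin calculation. The proof below uses only these four things and the observation about bins. It quotes no result from learning theory or empirical process theory.

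The individual ideas have precedents:

- Quantile bins and dominating functions come from the classical bracketing proof of the Glivenko–Cantelli theorem [16, Chapter 19].
- Bracketing under a margin assumption is used in [11, 15], and inequality (7) below is standard from those papers. Matching the Chernoff parameter to the target accuracy is also standard; see [17].
- Rounding tree thresholds on the quantile scale is used for approximation under product measures in [3]. Finite approximating families of rectangles are used for concentration in [18] and [6, Lemma B.5.1].

To my knowledge, the resulting proof of the theorem and its explicit constants are new.

## 3. Proof

Fix $x>0$ and put

$$u_k=\frac{3k\log(2np)+x}{n}.$$

Since $2np\ge4>e$, we have $u_k\ge 3k/n$.

### Step 1. Code the trees

Partition $[0,1]$ into intervals $I_1,\dots,I_n$ of length $1/n$. With $F_j(s)=\Pr(X^j\le s)$, define

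$$B_{ji}=\{s:F_j(s)\in I_i\},\qquad D_{ji}=\bigcup_{s,s'\in B_{ji}}(s,s'] .$$

If $z^j\notin D_{ji}$, the test "$z^j>s$" has the same outcome for all $s\in B_{ji}$. Moreover,

$$\Pr(X^j\in D_{ji})\le1/n. \tag{3}$$

Indeed, each nonempty interval $(s,s']$ in the union has probability $F_j(s')-F_j(s)\le1/n$. For a real coordinate, $D_{ji}$ is empty or is the union of an increasing sequence of these intervals, which proves (3). Section 4 checks (3) for other ordered spaces.

List the nodes of a tree in preorder. For a leaf, write its label. For a test "$z^j>s$" with $s\in B_{ji}$, write the letter $(j,i)$. Call the resulting word the *code* of the tree. It determines the shape, because each letter shows whether its node is a leaf.

A tree with $k$ leaves has $2k-1$ nodes, and there are $np+2\le2np$ letters. So trees with $k$ leaves have at most $(2np)^{2k-1}$ different codes.

For one such code, let $D$ be the union of the sets $\{z:z^j\in D_{ji}\}$ over its $k-1$ letters $(j,i)$. Then **all trees with this code agree outside $D$, and $\Pr(X\in D)\le k/n$.**

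### Step 2. Apply Markov's inequality to each code

Let $W$ be a fixed function of $(X,Y)$ with $|W|\le1$, and let $0<\lambda\le1$. From $e^a\le1+a+a^2$ on $[-1,1]$ we get $Pe^{\lambda W}\le\exp(\lambda PW+\lambda^2PW^2)$. Markov's inequality for $e^{n\lambda P_nW}$ shows that

$$P_nW\le PW+\lambda PW^2+u_k/\lambda \tag{4}$$

fails with probability at most $e^{-nu_k}$. The right side is deterministic. Applying this bound at the $\lambda\in(0,1]$ that minimizes it gives (4) for all $\lambda\in(0,1]$ at once.

For each code with $k$ leaves and each sign $\sigma=\pm1$, apply (4) to

$$W(z,y)=\begin{cases}1,&z\in D,\\ \sigma g_f(z,y),&z\notin D,\end{cases}$$

where $f$ is any tree with that code. By Step 1, $W$ does not depend on which tree is chosen. The total probability of failure is at most

$$\sum_{k\ge1}2\,(2np)^{2k-1}(2np)^{-3k}e^{-x}\le 2e^{-x}\sum_{k\ge1}4^{-k-1}\le e^{-x}.$$

From now on, work on the event where none of these inequalities fails.

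For every tree $f$ with the given code,

$$\sigma g_f\le W\le\sigma g_f+2\cdot\mathbf 1_D,\qquad W^2\le g_f^2+\mathbf 1_D .$$

Hence (4) gives $\sigma\ell_n(f)\le\sigma\ell(f)+\lambda Pg_f^2+3k/n+u_k/\lambda$. Since $3k/n\le u_k/\lambda$, we conclude that

$$|\ell_n(f)-\ell(f)|\le\lambda Pg_f^2+2u_{|f|}/\lambda\qquad\text{for all trees } f\text{ and all }\lambda\in(0,1]. \tag{5}$$

### Step 3. Use the margin assumption

We claim that every tree $f$ satisfies

$$|\ell_n(f)-\ell(f)|\le\varepsilon\ell(f)+Ku_{|f|}^\gamma . \tag{6}$$

Write $u=u_{|f|}$. If $u>1$, the claim holds because its left side is at most $2\le K$. So suppose $u\le1$.

We have $g_f^2=\mathbf 1\{f\ne f^*\}$, and conditioning on $X$ gives $\ell(f)=P\big(|2\eta-1|\,\mathbf 1\{f\ne f^*\}\big)$. Split according to whether $|2\eta-1|>t$ and use (1). This gives

$$Pg_f^2\le\ell(f)/t+C_0t^\rho\qquad\text{for all }t>0. \tag{7}$$

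Choose $\lambda=(\varepsilon^\rho u)^{1/(2+\rho)}\le1$ and $t=\lambda/\varepsilon$. Then $\lambda/t=\varepsilon$ and $\lambda t^\rho=u/\lambda=\varepsilon^{1-2\gamma}u^\gamma$. Substituting (7) into (5) gives (6).

### Step 4. Compare the minimizer with any tree

Put $r=K(x/n)^\gamma$. By subadditivity, $Ku_k^\gamma\le\operatorname{pen}(k)+r$. For any tree $f$, apply (6), then the definition of $\tilde f$, then (6) again:

$$\begin{aligned}(1-\varepsilon)\ell(\tilde f)&\le\ell_n(\tilde f)+\operatorname{pen}(|\tilde f|)+r\\&\le\ell_n(f)+\operatorname{pen}(|f|)+r\\&\le(1+\varepsilon)\ell(f)+2\operatorname{pen}(|f|)+2r .\end{aligned}$$

Taking the infimum over $f$ proves the first assertion.

That assertion says that $V=n\big[\big((1-\varepsilon)\ell(\tilde f)-A\big)_+/(2K)\big]^{1/\gamma}$ satisfies $\Pr(V>x)\le e^{-x}$ for every $x>0$. Hence $\mathbb EV\le1$, and Jensen's inequality gives $\mathbb E[V^\gamma]\le1$. This implies the second assertion. ∎

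## 4. General ordered coordinates

Only the justification of (3) used the real line. Here is a proof for any totally ordered measurable space.

**Proof of (3).** Half-lines and points are measurable, because the order relation is. The function $F_j$ is measurable by Fubini's theorem, and it is monotone. So $D_{ji}$ is the measurable set $B_{ji}$ with its least element removed, if it has one.

For $a\le b$ in $D_{ji}$, the interval $[a,b]$ lies in some $(s,b]$ with $s\in B_{ji}$. It therefore has probability at most $1/n$.

Now draw $m\ge3$ independent copies of $X^j$. If all of them lie in $D_{ji}$, then two of them enclose the other $m-2$. A union bound over that pair gives

$$\Pr(X^j\in D_{ji})^m\le m^2n^{-(m-2)}.$$

Take $m$-th roots and let $m\to\infty$. ∎

**The measurability convention.** The paper [8] leaves measurability implicit. The usual convention in empirical process theory is pointwise measurability. Here it means that there is a countable set $Q$ of thresholds such that every test is a pointwise limit of tests with thresholds in $Q$. This implies our convention, because then

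$$\{(s,s'):s<s'\}=\bigcup_{q\in Q}\{s\le q\}\times\{s'>q\}.$$

Measurability of each half-line alone would not suffice for the theorem. The following is an adaptation of an example of Durst and Dudley [7]; see also [2].

Let $X^1$ range over the ordinals up to and including $\omega_1+1$, with the countable–cocountable $\sigma$-field, and let the other coordinates be constant. Put mass $1/2$ at $\omega_1+1$, with label $1$. Put mass $1/2$ on the countable ordinals, with label $0$, giving each countable subset mass zero. Assumption (1) holds with $C_0=1$.

The classifier $\mathbf 1\{z^1>s\}$ has risk $0$ when $s=\omega_1$. When $s$ is the largest countable observation, it has training error $0$ but risk $1/2$. With probability tending to one, both trees minimize the criterion with penalty (2). The oracle inequality fails for the second.

## 5. Other results given by the same proof

**A fixed shape and list of variables** ([8, Proposition 1]). If the shape has $k$ leaves, there are at most $2^kn^{k-1}$ codes. Replace $u_k$ by $u=(3k\log(2n)+x)/n$. For $n\ge2$ we have $u\ge3k/n$, and the failure probability in Step 2 is at most $2^{k+1}n^{k-1}e^{-nu}\le e^{-x}$. For $n=1$ we have $u>1$, so (6) is trivial. With probability at least $1-e^{-x}$, any empirical risk minimizer $\hat f$ in this class therefore satisfies

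$$(1-\varepsilon)\ell(\hat f)\le(1+\varepsilon)\inf_{f\text{ in the class}}\ell(f)+2Ku^\gamma .$$

The bound in expectation follows as in Step 4.

**The strong margin assumption** (MA(2) in [8]). Suppose that $|2\eta(X)-1|\ge h>0$ almost surely. Then $Pg_f^2\le\ell(f)/h$. Taking $\lambda=\varepsilon h$ in (5) gives (6) with $\gamma=1$ and $K=2/(\varepsilon h)$. So the theorem holds with these values for the linear CART penalty $\operatorname{pen}(k)=\alpha k$, whenever

$$\alpha\ge\frac{6\log(2np)}{\varepsilon hn}.$$

**The inequalities of Xu, Ghosh and Tan** ([19, Theorem 3.8]). The event in Step 2 does not depend on $\varepsilon$. On that event, for all $L$ and $\varepsilon$ simultaneously, (6) shows that an empirical risk minimizer $\hat f_L$ among trees with at most $L$ leaves satisfies

$$(1-\varepsilon)\ell(\hat f_L)\le(1+\varepsilon)\inf_{|f|\le L}\ell(f)+2Ku_L^\gamma .$$

For a penalty $ak^\theta$ with $a\ge Ku_1^\gamma$ and $\theta\ge\gamma$, Step 4 applies with $r=0$, because $u_k\le ku_1$. These are the two inequalities of that theorem.

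The estimators in [19] use only observed values as thresholds, but they are still minimizers over all trees. To see this, lower each threshold of a tree to the largest observed value not exceeding it. If there is no such value, the test is constant on the sample and can be deleted. This preserves the training error and does not increase the number of leaves.

## References

1. A. R. Barron. Complexity regularization with application to artificial neural networks. In *Nonparametric Functional Estimation and Related Topics*, Kluwer, 1991, 561–576.
2. S. Ben-David. Notes on classes with Vapnik–Chervonenkis dimension 1. arXiv:1507.05307.
3. G. Blanc, J. Lange and L.-Y. Tan. Provable guarantees for decision tree induction: the agnostic setting. arXiv:2006.00743.
4. G. Blanchard, C. Schäfer, Y. Rozenholc and K.-R. Müller. Optimal dyadic decision trees. *Machine Learning* 66 (2007), 209–241.
5. S. Boucheron, O. Bousquet and G. Lugosi. Theory of classification: a survey of some recent advances. *ESAIM Probab. Stat.* 9 (2005), 323–375.
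6. E. Craig, S. Chatterjee and R. Tibshirani. Supervised learning with in-context prediction. arXiv:2512.09912.
7. M. Durst and R. M. Dudley. Empirical processes, Vapnik–Chervonenkis classes and Poisson processes. *Probab. Math. Statist.* 1 (1980), 109–115.
8. S. Gey and T. Mary-Huard. Risk bounds for embedded variable selection in classification trees. *IEEE Trans. Inform. Theory* 60 (2014). Numbering follows arXiv:1108.0757.
9. S. Hanneke, H. Wang and M. Xu. Optimal learning under Tsybakov noise. arXiv:2608.08416.
10. V. Koltchinskii. Local Rademacher complexities and oracle inequalities in risk minimization. *Ann. Statist.* 34 (2006), 2593–2656.
11. E. Mammen and A. B. Tsybakov. Smooth discrimination analysis. *Ann. Statist.* 27 (1999), 1808–1829.
12. P. Massart and É. Nédélec. Risk bounds for statistical learning. *Ann. Statist.* 34 (2006), 2326–2366.
13. N. A. Mehta and R. C. Williamson. From stochastic mixability to fast rates. arXiv:1406.3781.
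14. C. Scott and R. Nowak. Minimax-optimal classification with dyadic decision trees. *IEEE Trans. Inform. Theory* 52 (2006), 1335–1353.
15. A. B. Tsybakov. Optimal aggregation of classifiers in statistical learning. *Ann. Statist.* 32 (2004), 135–166.
16. A. W. van der Vaart. *Asymptotic Statistics*. Cambridge University Press, 1998.
17. T. van Erven, P. D. Grünwald, N. A. Mehta, M. D. Reid and R. C. Williamson. Fast rates in statistical and online learning. arXiv:1507.02592.
18. S. Wager and G. Walther. Adaptive concentration of regression trees, with application to random forests. arXiv:1503.06388.
19. Z. Xu, S. Ghosh and Y. S. Tan. On the statistical optimality of optimal decision trees. arXiv:2603.05340.
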